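\documentclass[aps,prb,onecolumn,eqsecnum,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Recovering the tunneling spectrum of a single quantum dot from electrostatic force spectroscopy at large amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The frequency shift and damping of a cantilever above a quantum dot are shown to determine the charge degeneracy point and the full energy dependence of the tunneling rates. The analysis uses the sequential tunneling model, with no assumption of small amplitude, fast tunneling or a particular level scheme. The amplitude is swept while one turning point of the tip is held fixed. If the measured charge oscillation has error $\delta$, the mean error of the rates over a window of width $Lk_BT$ is at most a constant times $(\delta^2L)^{1/3}$. Both exponents are optimal for this sweep. The accessible energy range thus scales as $k_BT/\delta^2$, compared with $k_BT\ln(1/\delta)$ for weak-coupling spectroscopy. For a dot with finitely many transitions, an ordinary bias sweep at any fixed amplitude is also shown to determine all their energies and weights.
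\end{abstract}
\maketitle

\section{Introduction}

Electrostatic force spectroscopy (EFS) gives access to the levels of an individual quantum dot (QD) without attaching leads to it. D\^ana, Santori and Yamamoto assigned six charging energies of an InAs QD from jumps in the frequency of a cantilever, assuming that the dot remains in equilibrium with the substrate \cite{dana,dana2}. Later experiments recorded the damping as well, which is sensitive to the tunneling rate \cite{woodside,stomp,cockins}. In the weak-coupling limit, where the tip moves the levels by much less than $k_BT$, the ratio of the two signals gives the rate as a function of energy \cite{roy,review}. This inversion needs no level scheme, but its signal decays exponentially away from the charge degeneracy point.

Excited states far from that point are reached at large amplitude. This was predicted by Bennett \emph{et al.} \cite{bennett} and observed in QDs \cite{excited} and in single molecules \cite{redox}. The response is then a nonlinear functional of the rates along the whole tip trajectory. Spectra have been interpreted by locating features or by solving the master equation numerically for a chosen set of levels \cite{review}. The known inversion formulas for large amplitude \cite{durig,sader,platz} concern forces fixed by the instantaneous motion of the tip, and do not recover the rates of a charge that lags behind it. To our knowledge, it has not been established whether large-amplitude data determine the spectrum, or with what error.

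Here we prove uniqueness and a sharp error bound for an amplitude sweep with one fixed turning point. We also prove uniqueness for the bias sweep of Ref.~\cite{dana}. The first protocol is a mechanical relative of pulsed-gate spectroscopy \cite{elzerman}, and amplitude was used as the variable of an Abel inversion in Ref.~\cite{platz}. The reduction of an Abel equation to one of the second kind, and H\"older stability for linear Abel equations, are classical \cite{abel}. The new step is an estimate for the nonlinear problem that holds for two spectra that need not be close, with a constant independent of the width of the window. The work is entirely theoretical.

\section{Theory}

We use the standard single-electron box model \cite{bennett,review}. Two charge states, $N$ and $N+1$, are connected by sequential tunneling to a back electrode. The dot thermalizes between tunneling events, and its energy is linear in the tip position. The temperature and the force $F_e$ due to one electron are taken as calibrated. The cantilever has frequency $f_0$, spring constant $k_c$ and amplitude $A$. Energies are measured in units of $k_BT$ and rates in units of $2\pi f_0$. At oscillation phase $\phi$, the electrochemical potential of the electrode relative to the dot is
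\begin{equation}
x=x_-+XS,\qquad S=\sin^2(\phi/2),\qquad X=2F_eA/k_BT .
\end{equation}
The golden-rule rates for adding and removing an electron are
\begin{equation}
\Gamma_+(x)=\int\frac{d\nu(E)}{1+e^{E-x}},\qquad \Gamma_-(x)=e^{\epsilon-x}\,\Gamma_+(x). \label{rates}
\end{equation}
Here $\epsilon$ is the charge degeneracy point. The positive measure $\nu$ is the tunneling spectrum. It includes degeneracies, excited states and vibrational sidebands, and it may be continuous. With $\Gamma=\Gamma_++\Gamma_-$, the probability $h$ of charge $N$ is the periodic solution of
\begin{equation}
h_\phi=\Gamma(x)[F(x)-h],\qquad F(x)=(1+e^{x-\epsilon})^{-1}. \label{master}
\end{equation}
Subscripts $\phi$ and $X$ denote partial derivatives. After background subtraction, the frequency shift $\Delta f$ and the energy loss per cycle $E_d$ give
\begin{equation}
Z\equiv\langle he^{i\phi}\rangle=\frac1{F_e}\left(-\frac{k_cA\,\Delta f}{f_0}+\frac{iE_d}{2\pi A}\right),
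\end{equation}
where brackets denote a cycle average. A fixed force sensitivity gives an error in $Z$ that does not depend on $A$. We describe it by a uniform bound $\delta$.

In an \emph{anchored sweep}, the lower turning point is held between one and two $k_BT$ below the degeneracy point while $A$ is increased. We then set $x_-=0$, so that $\epsilon\in[1,2]$ is unknown, and record $Z(X)$ for $0<X\le L$, with $L\ge1$. Call a dot \emph{admissible} if $B^{-1}\le\Gamma\le B$ on $[0,L]$. Below, $C$ and $c$ are positive constants that depend only on $B$. We shall prove three statements.

(i) If the anchored sweeps of two admissible dots satisfy $|Z_1-Z_2|\le\delta$ on $(0,L]$, then
\begin{equation}
|\epsilon_1-\epsilon_2|\le C\delta^{2/3},\qquad
\frac1L\int_0^L|\Gamma_1-\Gamma_2|\,dx\le C(\delta^2L)^{1/3}. \label{main}
\end{equation}
In particular, exact data determine $\epsilon$ and $\nu$.

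(ii) Let $B\ge5$, let $\delta$ be small, and let $\delta^{-1/2}\le L\le\delta^{-2}$. There are two admissible dots with the same $\epsilon$ and with $|Z_1-Z_2|\le\delta$ whose rates differ in the mean by at least $c(\delta^2L)^{1/3}$.

(iii) Among dots with finitely many transitions, exact values of $Z$ on any interval of $x_-$, at any one amplitude $X>0$, determine $\epsilon$ and $\nu$. The number of transitions need not be known, and no bounds on the rates are required.

\medskip
\emph{Comparison of two dots.} Differentiating Eq.~(\ref{rates}) shows that $\Gamma_+$ increases, $\Gamma_-$ decreases, and $|\Gamma_\pm'|,|\Gamma_\pm''|\le\Gamma_\pm$. An admissible rate therefore obeys
\begin{equation}
|\Gamma'|,\ |\Gamma''|\le B,\qquad \int_0^L|\Gamma'|\,dx\le2B. \label{class}
\end{equation}
The proof of Eq.~(\ref{main}) uses only these bounds and admissibility. For that proof we continue $\Gamma$ beyond $L$ so that it and its derivative stay bounded and it stays positive. The periodic solution of $\pm y_\phi+\Gamma y=s$ satisfies, by its integrating-factor formula,
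\begin{equation}
\sup|y|\le C\int_0^{2\pi}|s|\,d\phi. \label{green}
\end{equation}

Consider Eq.~(\ref{master}) with two rates $\Gamma_1,\Gamma_2$ and, for now, the same $\epsilon=\epsilon_1$. Put $\eta=\Gamma_2-\Gamma_1$, and let $u$ be the periodic solution of $-u_\phi+\Gamma_1u=e^{i\phi}$. Since $(h_1-h_2)_\phi+\Gamma_1(h_1-h_2)=\eta(h_2-F)$, integration by parts gives the exact identity
\begin{equation}
Z[\epsilon,\Gamma_1]-Z[\epsilon,\Gamma_2]=\langle u\,\eta\,(h_2-F)\rangle . \label{diff}
\end{equation}
For the anchored sweep define
\[
m(X)=X(1+X)^{-3/2},\qquad v=(h_2-F)/m,\qquad \psi(x)=\eta(x)/\sqrt x .
\]
Let $d(X)$ be the left side of Eq.~(\ref{diff}) divided by $m$. Changing variable from $\phi$ to $x$ gives
\begin{equation}
d(X)=\frac1\pi\int_0^X\frac{K(X,x)\psi(x)}{\sqrt{X-x}}\,dx,\qquad
K=\frac{(uv)(\phi)+(uv)(2\pi-\phi)}2, \label{abel}
\end{equation}
with $\phi=2\arcsin\sqrt{x/X}$. Set $D(X)=\int_0^Xd(Y)(X-Y)^{-1/2}dY$. Exchanging the integrals and differentiating yields
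\begin{equation}
D'=\Lambda\psi+R\psi,\qquad \Lambda(X)=K(X,X), \label{second}
\end{equation}
where $(R\psi)(X)=\int_0^XR(X,x)\psi(x)dx$ and
\[
R(X,x)=\frac1\pi\int_0^1\frac{t\,K_X(x+t(X-x),x)}{\sqrt{t(1-t)}}\,dt .
\]
We use the norm $\|\psi\|=\int_0^L|\psi|W\,dX$ with $W=(1+X)^{-2/3}$. Let $R_J$ be the restriction of $R$ to an interval $J$. Substituting $Y=x+t(X-x)$ and using that $W$ decreases, we obtain
\begin{equation}
\|R_J\|\le\sup_{x\in J}\int_{X\in J,\,X>x}|K_X(X,x)|\frac{W(X)}{W(x)}\,dX . \label{column}
\end{equation}

\medskip
\emph{Bounds on the kernel.} Define
\[
\rho(X)=\int_0^{2\pi}\big(|\Gamma_1'(XS)|+|\Gamma_2'(XS)|\big)S\,d\phi,\qquad \sigma(X)=\rho(X)+\frac1{1+X}.
\]
By Eq.~(\ref{class}), both $\rho$ and $\int_0^L\rho\,dX$ are at most $C$. Equation~(\ref{green}) gives $|u|,|u_\phi|\le C$ and $|u_X|\le C\rho$.

For $X\le1$ put $H=[h_2-F(0)]/m$. It solves $H_\phi+\Gamma_2H=\Gamma_2G$, where $G=[F(XS)-F(0)]/m$ is smooth up to $X=0$. Hence $u$, $H$, $v=H-G$ and their first $\phi$ derivatives are bounded, together with two $X$ derivatives.

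For $X\ge1$ put $H=h_2/m$. It solves
\begin{equation}
H_\phi+\Gamma_2H=g(XS)/m,\qquad g=\Gamma_2F,\qquad |g|+|g'|\le Ce^{-x}. \label{H}
\end{equation}
We have $\int e^{-XS/2}d\phi\le CX^{-1/2}$. Applying Eq.~(\ref{green}) to Eq.~(\ref{H}) and to its $X$ derivative gives
\begin{equation}
|H|\le C,\qquad |H_X|\le C\sigma,\qquad |H_\phi|\le C(1+\sqrt Xe^{-x}). \label{Hb}
\end{equation}
In both ranges of $X$, it follows that at fixed $x$
\begin{equation}
|K_X|\le C(1+\sqrt Xe^{-x})(\sigma+|\phi_X|),\qquad \int_x^\infty|\phi_X|\,dX=\pi. \label{KX}
\end{equation}
Now $(1+\sqrt Xe^{-x})W(X)/W(x)\le C[(1+x)/(1+X)]^{1/6}$. Equation~(\ref{column}) and the bounds at $\phi=\pi$ thus give, independently of $L$,
\begin{equation}
\|R\|\le C,\qquad |\Lambda|\le C,\qquad |\Lambda'|\le C\sigma. \label{Rb}
\end{equation}

The diagonal $\Lambda=(uv)(\pi)$ cannot vanish. Write $p(\tau)=\exp(-\int_\pi^{\pi+\tau}\Gamma_1d\phi)$. Then
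\[
-\operatorname{Im}u(\pi)=\int_0^\infty p\sin\tau\,d\tau=\int_0^\infty(1-\cos\tau)\,\Gamma_1p\,d\tau\ge\frac1{B^2(1+B^2)} .
\]
Also, $h_2(\pi)$ is an average of $F$ over the cycle with a weight bounded below, and $F$ is smallest at $\phi=\pi$. Hence $h_2(\pi)-F(X)\ge c\langle F(XS)-F(X)\rangle\ge cm$. Therefore
\begin{equation}
|\Lambda(X)|\ge c. \label{diag}
\end{equation}

\medskip
\emph{The degeneracy point.} At $X=0$, let $q_j=\Gamma_j(0)$ and $\beta=-F'(0)/2$. Then $G=\beta(\cos\phi-1)$, and
\begin{equation}
u=\frac{e^{i\phi}}{q_1-i},\qquad v=\beta\,\frac{q_2\sin\phi-\cos\phi}{1+q_2^2}. \label{origin}
\end{equation}
For any admissible dot, $U=Z/m=\langle He^{i\phi}\rangle$ has a bounded second derivative on $[0,1]$. With $q=\Gamma(0)$,
\[
U(0)=\frac{\beta q}{2(q-i)},\qquad \operatorname{Re}\frac1{U(0)}=16\cosh^2(\epsilon/2).
\]
Use $U(0)=2U(X)-U(2X)+O(X^2)$ at $X=\delta^{1/3}$. The two dots in (i) then have values of $U(0)$ within $C\delta^{2/3}$. Since $\epsilon\in[1,2]$, this proves the first inequality of Eq.~(\ref{main}) for $\delta\le1/8$. For larger $\delta$ it is trivial.

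\medskip
\emph{Division into blocks.} A direct Gronwall estimate of Eq.~(\ref{second}) would lose the dependence on $L$ that we need. We instead divide $[0,L]$ into a bounded number of intervals of three kinds. Their parameters $x_0,\lambda,M$ will depend only on $B$.

The \emph{initial block} is $J=[0,x_0]$. Set $w=-(1+i/q_2)(q_1-i)(1+q_2^2)/\beta$. By Eq.~(\ref{origin}), the even part of $\operatorname{Re}(wuv)$ equals $\cos^2\phi+\sin^2\phi=1$ at $X=0$. Hence $|\operatorname{Re}(wK_X)|\le C(1+X|\phi_X|)$ on $J$, and
\begin{equation}
|\operatorname{Re}(w\Lambda)-1|+\|\operatorname{Re}(wR_J)\|\le Cx_0. \label{initial}
\end{equation}

A \emph{short block} is $J=[a,b]$ with $b/a\le1+\lambda\le2$. Here $\int_x^b|\phi_X|dX\le2\sqrt\lambda$. The phases for which $[aS,bS]$ contains a given energy have measure at most $C\sqrt\lambda$, so $\int_J\rho\,dX\le C\sqrt\lambda$. Equations~(\ref{column}) and (\ref{KX}) give
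\begin{equation}
\|R_J\|\le C\sqrt\lambda. \label{short}
\end{equation}

A \emph{plateau block} is $J=[a,b]$ with $a\ge M^2$ and $\int_{a/M}^b(|\Gamma_1'|+|\Gamma_2'|)dx\le1/M$. It may be arbitrarily long.

To construct the division, cut $[M,L]$, if it is nonempty, into at most $4BM+1$ intervals $[y,y']$ on which the two rates together vary by at most $1/M$. Whenever $y'>My$, take $[My,y']$ as a plateau block. The rest of $[x_0,L]$ has a bounded number of components and a bounded length in $\ln X$, and we divide it into short blocks. The total number of blocks depends only on $B,x_0,\lambda,M$.

\medskip
\emph{Inversion on a plateau.} On a plateau block put $q_1=\Gamma_1(a)$, $q=\Gamma_2(a)$ and $\gamma=M^{-1/2}$. For $X\in J$, the rates are within $1/M$ of these constants except where $S<1/M$, which is a set of phases of measure $O(\gamma)$. Thus $\int_J\rho\,dX\le C\gamma$. By Eq.~(\ref{green}), $u=u_0+O(\gamma)$ with $u_0=e^{i\phi}/(q_1-i)$. Where $x\in J$, the equation for $u$ gives the same accuracy for $u_\phi$.

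Suppose $|j(x)|\le Ce^{-x/2}$. At phases $0<\phi<2\pi$ with $XS\in J$, the periodic solution of $y_\phi+\Gamma_2y=j(XS)/m$ is
\begin{equation}
y=\frac{2e^{-q\phi}}{1-e^{-2\pi q}}\int_0^\infty\frac{j(x)}{\sqrt x}\,dx+O(\gamma). \label{kick}
\end{equation}
To see this, write $y$ as an integral of the periodic Green function against the source, over phases $|\phi'|\le\pi$. Source points with $X\sin^2(\phi'/2)>M^2/2$ contribute $O(e^{-M^2/8})$. At the other points the Green function differs by $O(|\phi'|)$ from its value at $\phi'=0$, which gives an error $O(X^{-1/2})$. That value is $e^{-q\phi}/(1-e^{-2\pi q})+O(\gamma)$. Finally, the integral of the source is $2\int_0^\infty jx^{-1/2}dx+O(1/X)$.

Taking $j=g$ gives $H=H_0+O(\gamma)$, where $H_0$ is $e^{-q\phi}$ times a constant between $c$ and $C$. Equation~(\ref{H}) then gives $(H-H_0)_\phi=O(\gamma+\sqrt Xe^{-x})$. For the $X$ derivative, note that
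\[
X\partial_X[g(XS)/m]=\big[xg'+g/2+O(1/X)\,g\big]/m,\qquad \int_0^\infty\frac{xg'+g/2}{\sqrt x}\,dx=0 .
\]
The leading term of Eq.~(\ref{kick}) therefore cancels, and $|H_X|\le C(\rho+\gamma/X)$.

The kernel formed from $u_0H_0$ is
\[
K_0=\Lambda_0\cosh[(q-i)(\pi-\phi)],\qquad c\le|\Lambda_0|\le C.
\]
Let $R_0$ be its operator. On $J$ we have $\sqrt Xe^{-x}\le C\gamma\sqrt{X/x}$, so
\[
|(K-K_0)_X|\le C\sqrt{X/x}\,\big[\rho+\gamma(1/X+|\phi_X|)\big].
\]
By Eq.~(\ref{column}),
\begin{equation}
|\Lambda-\Lambda_0|+\|(R-R_0)_J\|\le C\gamma. \label{plateau}
\end{equation}

The kernel $K_0$ depends only on $x/X$. In the variables $\tau=\ln X$ and $\Psi=X^{1/3}\psi$, our norm on $J$ is equivalent to $\int|\Psi|d\tau$, and $R_0/\Lambda_0$ is convolution with a function $r_q$ supported on $\tau\ge0$. Equation~(\ref{column}), with weight $X^{-2/3}$, shows that $r_q\in L^1$ and that it depends continuously on $q$ in that space.

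To find its Laplace transform $\hat r_q$, insert $\eta=x^s$ and $K_0$ into Eq.~(\ref{abel}). Writing $z!$ for Euler's gamma function at $z+1$, Cauchy's beta integral \cite{gr} reads
\[
\frac1\pi\int_0^\pi\cos^{2s}(\theta/2)\cosh(\kappa\theta)\,d\theta=\frac{(2s)!}{4^s\,(s+i\kappa)!\,(s-i\kappa)!}.
\]
Take $\kappa=q-i$, form $D'$, and use the duplication formula. The result is
\begin{equation}
1+\hat r_q(s-\tfrac16)=\frac{(s!)^2}{(s+1+iq)!\,(s-1-iq)!}. \label{symbol}
\end{equation}
The right side has no zeros for $\operatorname{Re}s>0$.

The Paley--Wiener theorem \cite{gls} states that if $r\in L^1(0,\infty)$ and $1+\hat r(z)\ne0$ for $\operatorname{Re}z\ge0$, then $1+r*$ has an inverse $1+\tilde r*$ with $\tilde r\in L^1(0,\infty)$. It applies here. The norm of the inverse is continuous in $q$, and so is bounded on $[1/B,B]$. Since both operators are causal, their restrictions to any interval are also inverse to each other. Hence
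\begin{equation}
\|(\Lambda_0+R_{0,J})\psi\|\ge c\|\psi\| \label{pw}
\end{equation}
on $J$, with $c$ independent of $M$ and of the length of $J$.

\medskip
\emph{Effect of measurement error.} We may assume that $\delta^2L$ is smaller than any prescribed constant, since otherwise the second inequality of Eq.~(\ref{main}) is trivial. Divide $[0,L]$ into cells at the points
\[
X_1=\sqrt\delta,\qquad X_{n+1}=X_n+\ell(X_n),\qquad \ell(X)=\delta^{2/3}X^{-1/3}(1+X)^{5/3},
\]
and also at the block boundaries. Within each cell except the first, $X$, $m$ and $\ell$ vary by bounded factors. The weight $W$ varies by at most a factor of two in every cell. Cells in $X\ge1$ have relative length at most $C(\delta^2L)^{1/3}$.

Let $P$ replace a function, on each cell, by the multiple of $x^{-1/2}$ that has the same integral. Then $\|P\|\le2$, and Eq.~(\ref{second}) gives
\begin{equation}
(\Lambda+PR)\psi=PD'+(1-P)\Lambda\psi. \label{proj}
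\end{equation}

We claim that $\|(\Lambda+PR_J)\psi\|\ge c\|\psi\|$ on every block, for real $\psi$. On the initial block, multiply by $w$, take the real part, and choose $x_0$ small in Eq.~(\ref{initial}). On short blocks, use Eqs.~(\ref{diag}) and (\ref{short}) with $\lambda$ small. On plateau blocks, use Eqs.~(\ref{plateau}) and (\ref{pw}) with $M$ large. This leaves the term $(1-P)R_{0,J}$, whose norm tends to zero with the relative cell length. That is immediate for a continuous convolution kernel of compact support. It extends uniformly to the compact family $\{r_q\}$ by approximation in $L^1$. The claim follows for small $\delta^2L$.

The operator $\Lambda+PR$ is lower triangular with respect to the blocks, and its off-diagonal parts are bounded by Eq.~(\ref{Rb}). The norm of $\psi$ on one block is thus at most $C$ times the sum of its norms on the earlier blocks and the norm of the right side of Eq.~(\ref{proj}). There are boundedly many blocks, so
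\begin{equation}
\|\psi\|\le C\|PD'\|+C\|(1-P)\Lambda\psi\|. \label{key}
\end{equation}

On a cell, $\sqrt x\,|(1-P)\Lambda\psi|$ is at most the variation of $\Lambda\eta$ there. Also $|(\Lambda\eta)'|\le C(|\eta'|+\sigma)$. Treating the first cell separately,
\begin{equation}
\|(1-P)\Lambda\psi\|\le C\delta^{3/4}+C\delta^{2/3}\int_0^LX^{-5/6}(1+X)(|\eta'|+\sigma)\,dX\le C\delta^{2/3}L^{1/6}. \label{bias}
\end{equation}

For the other term, write $d=d_0+d_1$, and correspondingly $D=D_0+D_1$, with
\[
d_0=(Z_1-Z_2)/m,\qquad d_1=\big(Z[\epsilon_2,\Gamma_2]-Z[\epsilon_1,\Gamma_2]\big)/m .
\]
The function $\partial_\epsilon F$ has the same smoothness and decay as $F$, so Eq.~(\ref{Hb}) also holds for $\partial_\epsilon H$. Our bound on $|\epsilon_1-\epsilon_2|$ then gives $|d_1(0)|\le C\delta^{2/3}$ and $|d_1'|\le C\delta^{2/3}\sigma$. Since $\int_Y^\infty(X-Y)^{-1/2}W\,dX\le C(1+Y)^{-1/6}$,
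\begin{equation}
\|D_1'\|\le C|d_1(0)|+C\int_0^L|d_1'|(1+Y)^{-1/6}dY\le C\delta^{2/3}. \label{D1}
\end{equation}

The measured part obeys $|d_0|\le\min(C,\delta/m)$, so $\int_0^X|d_0|dY\le C\delta[\ln(1/\delta)+X^{3/2}]$. For a cell $[a,b]\subset[X_n,X_{n+1}]$, split the integral defining $D_0$ at $X_n/2$. Above that point, the absolute difference of the two Abel kernels has integral at most $4\sqrt\ell$. Below it, the difference is at most $C\ell X_n^{-3/2}$. With $\ell$ and $m$ evaluated at $X_n$, and using $\sqrt\ell\le C/m$, we get
\[
|D_0(b)-D_0(a)|\le C\delta\big[\sqrt\ell/m+\ell X_n^{-3/2}\ln(1/\delta)\big].
\]
The same splitting gives $|D_0(X_1)|\le C\delta^{3/4}\ln(1/\delta)$. We sum over cells and use $\delta W/(m\sqrt\ell)=\delta^{2/3}X^{-5/6}$:
\begin{equation}
\|PD_0'\|\le C\delta^{3/4}\ln(1/\delta)+C\delta^{2/3}\int_0^{2L}X^{-5/6}dX\le C\delta^{2/3}L^{1/6}. \label{D0}
\end{equation}

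Equations~(\ref{key})--(\ref{D0}) give $\|\psi\|\le C\delta^{2/3}L^{1/6}$. Since $\int_0^L|\eta|dx\le CL^{7/6}\|\psi\|$, Eq.~(\ref{main}) follows. Letting $\delta\to0$ shows that exact data fix $\epsilon$ and fix $\Gamma_+$ on $[0,L]$. With $z=e^x$, the function $\Gamma_+/z=\int d\nu(E)/(z+e^E)$ is a Stieltjes transform, and its values on an interval fix $\nu$. This proves (i).

\medskip
\emph{Optimality.} Put $t=(\delta^2L)^{1/3}$, so that $1/L\le t\le1$ under the hypotheses of (ii). Fix a nonzero smooth function $\chi\ge0$ supported in $(1/2,1)$. Let $\eta_0(x)=c_1t\chi(x/L)\sin[x/(tL)]$, with $c_1$ a small constant. Take $\epsilon=1$. Let $\nu_1$ consist of a unit mass at $E=1$ and the density $1/L$ on $[L/2,L]$, and let $d\nu_2=d\nu_1+\eta_0'\,dE$. For small $c_1$ both spectra are positive, and $1\le\Gamma_j\le5$ on $[0,L]$.

Integration by parts in Eq.~(\ref{rates}) gives
\[
\eta=c_1t(1+e^{1-x})\operatorname{Im}\big[e^{i\xi x}\tilde\chi(x)\big],\qquad
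\tilde\chi(x)=\int\frac{e^{-i\xi y}\chi((x-y)/L)}{4\cosh^2(y/2)}\,dy,
\]
where $\xi=1/(tL)\le1$. We have $\tilde\chi=(\pi\xi/\sinh\pi\xi)\chi(x/L)+O(1/L)$. Since $L$ is large, the mean of $|\eta|$ is at least a constant times $c_1t$.

The function $\tilde\chi$ has bounded variation, and it is $O(e^{-L/4})$ for $x<L/4$. Where $x\ge L/4$, the factor multiplying $e^{\pm i\xi x}$ in Eq.~(\ref{diff}) has supremum and variation in $\phi$ at most $Cc_1tL^{-1/2}$, by Eq.~(\ref{Hb}). Van der Corput's lemma \cite{stein} bounds the integral of $e^{ik\cos\phi}$ over any subinterval of a cycle by $C|k|^{-1/2}$. Here $|k|=\xi X/2\ge1/(8t)$. One integration by parts then gives
\[
|Z_1-Z_2|\le Cc_1\big(t^{3/2}L^{-1/2}+te^{-L/4}\big)\le Cc_1\delta.
\]
Choosing $c_1$ small proves (ii).

\medskip
\emph{Bias sweep at fixed amplitude.} Write $x=\mu+\alpha\cos\theta$, with $\alpha=X/2$ and $\theta=\phi-\pi$. Then $Z=\langle ne^{i\theta}\rangle$, where $n=1-h$. For transitions with energies $E_j$ and weights $\nu_j$,
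\begin{equation}
\Gamma=(z+e^\epsilon)\sum_j\frac{\nu_j}{z+e^{E_j}},\qquad z=e^x. \label{rational}
\end{equation}
Thus $Z$ is real analytic in $\mu$. Two dots whose data agree on an interval have the same $Z$ for every $\mu$.

As $\mu\to-\infty$, $\Gamma$ tends to a constant $q>0$. Also $ne^{\epsilon-\mu}$ tends uniformly to the periodic solution of $n_0'+qn_0=qe^{\alpha\cos\theta}$, which is
\[
n_0=I_0(\alpha)+2\sum_{k\ge1}I_k(\alpha)\,\frac{q^2\cos k\theta+qk\sin k\theta}{q^2+k^2}.
\]
Here $I_k$ are modified Bessel functions. Hence $Ze^{-\mu}\to e^{-\epsilon}I_1(\alpha)\,q/(q-i)$. The phase of this limit fixes $q$, and its modulus then fixes $\epsilon$.

If the two rates were different, Eq.~(\ref{rational}) would give $\eta=\eta_le^{lx}[1+o(1)]$ as $x\to-\infty$, for some integer $l\ge1$ and some $\eta_l\ne0$. By Eq.~(\ref{diff}), $(Z_1-Z_2)e^{-(l+1)\mu}$ would tend to a nonzero multiple of
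\[
\big\langle e^{l\alpha\cos\theta}(e^{\alpha\cos\theta}-n_0)e^{i\theta}\big\rangle.
\]
Using $\langle e^{y\cos\theta}\sin\theta\sin k\theta\rangle=kI_k(y)/y$, the imaginary part of this average is
\begin{equation}
-\frac{2q}{l\alpha}\sum_{k\ge1}\frac{k^2I_k(\alpha)I_k(l\alpha)}{q^2+k^2}<0 .
\end{equation}
This contradicts $Z_1=Z_2$. The rates therefore coincide, and the poles and residues of $\Gamma/(z+e^\epsilon)$ give all $E_j$ and $\nu_j$. This proves (iii).

\medskip
\emph{Comparison with weak coupling.} Add a transition of weight $\nu_0$ at $E=\epsilon+L$ to a dot with $\Gamma\ge1/B$, keeping $\epsilon$ fixed. The change $\eta$ of the rate satisfies $\eta F(1-F)\le\nu_0e^{-L}$. Throughout the cycle, $|h-F|\le e^XF(1-F)$ and $|u|\le B$. Equation~(\ref{diff}) then gives, at every bias,
\begin{equation}
|Z_1-Z_2|\le B\nu_0e^{X-L}.
\end{equation}
No analysis of data with $X\le1$ and error $\delta$ can detect this transition once $L>1+\ln(B\nu_0/\delta)$.

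The anchored sweep, by contrast, gives any prescribed mean accuracy up to $L$ of order $\delta^{-2}$. Its error bound also applies to level positions. Equation~(\ref{main}) carries over to the increasing function $\Gamma_+=(1-F)\Gamma$, whose steps mark the transitions. The area between two increasing graphs can be computed horizontally as well as vertically. A step of height $\nu_0$ is therefore displaced, on average over its height, by at most a fraction $C(\delta^2L)^{1/3}/\nu_0$ of the window. Anchoring the upper turning point instead gives the same results for $\Gamma_-$, and hence for the excitations of the $N$-electron dot.

\section{Conclusion}

Within the sequential tunneling model, one anchored amplitude sweep determines the degeneracy point and the tunneling spectrum of a QD. Every admissible spectrum that fits the data within $\delta$ has rates within $C(\delta^2L)^{1/3}$ of the true ones in the mean, however many levels it contains. No method of analysis can improve these exponents for this sweep. Rate spectroscopy without a level scheme is thereby extended from a range logarithmic in $1/\delta$ to one quadratic in $1/\delta$. A conventional bias sweep at any amplitude also identifies a finite spectrum uniquely, although we give no error bound for that case.

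The constant $C$ has not been evaluated, and the proof gives a large value when the rates are far from the cantilever frequency. In an experiment the window will also be limited by neighboring charge states and by nonlinearity of the coupling. Dots with slow internal relaxation lie outside the model.

\begin{thebibliography}{99}
\bibitem{dana} A. D\^ana, C. Santori, and Y. Yamamoto, arXiv:cond-mat/0103125.
\bibitem{dana2} A. D\^ana and Y. Yamamoto, Nanotechnology \textbf{16}, S125 (2005).
\bibitem{woodside} M. T. Woodside and P. L. McEuen, Science \textbf{296}, 1098 (2002).
\bibitem{stomp} R. Stomp \emph{et al.}, Phys. Rev. Lett. \textbf{94}, 056802 (2005).
\bibitem{cockins} L. Cockins \emph{et al.}, Proc. Natl. Acad. Sci. USA \textbf{107}, 9496 (2010).
\bibitem{roy} A. Roy-Gobeil, Y. Miyahara, and P. Grutter, Nano Lett. \textbf{15}, 2324 (2015).
\bibitem{review} Y. Miyahara, A. Roy-Gobeil, and P. Grutter, Nanotechnology \textbf{28}, 064001 (2017).
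\bibitem{bennett} S. D. Bennett, L. Cockins, Y. Miyahara, P. Gr\"utter, and A. A. Clerk, Phys. Rev. Lett. \textbf{104}, 017203 (2010).
\bibitem{excited} L. Cockins, Y. Miyahara, S. D. Bennett, A. A. Clerk, and P. Grutter, Nano Lett. \textbf{12}, 709 (2012).
\bibitem{redox} A. Roy-Gobeil, Y. Miyahara, K. H. Bevan, and P. Grutter, Nano Lett. \textbf{19}, 6104 (2019).
\bibitem{durig} U. D\"urig, Appl. Phys. Lett. \textbf{75}, 433 (1999).
\bibitem{sader} J. E. Sader and S. P. Jarvis, Appl. Phys. Lett. \textbf{84}, 1801 (2004).
\bibitem{platz} D. Platz, D. Forchheimer, E. A. Thol\'en, and D. B. Haviland, Nat. Commun. \textbf{4}, 1360 (2013).
\bibitem{elzerman} J. M. Elzerman \emph{et al.}, Appl. Phys. Lett. \textbf{84}, 4617 (2004).
\bibitem{abel} R. Gorenflo and S. Vessella, \emph{Abel Integral Equations} (Springer, Berlin, 1991).
\bibitem{gr} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed. (Academic Press, 2007), Sec. 3.631.
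\bibitem{gls} G. Gripenberg, S.-O. Londen, and O. Staffans, \emph{Volterra Integral and Functional Equations} (Cambridge University Press, 1990), Chap. 2, Theorem 4.1.
\bibitem{stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), Chap. VIII.
\end{thebibliography}

\end{document}
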